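\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\sltwo}{\mathfrak{sl}(2)}
\newcommand{\question}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title[The Lefschetz property does not imply formality]
{The Lefschetz property does not imply formality:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalcanti showed that the $dd^c$-lemma of generalized complex geometry does not
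force formality, by constructing nonformal compact symplectic manifolds with the
hard Lefschetz property. We give a short proof which covers every dimension in
which such manifolds exist. Our simply-connected example is the blow-up of a
product of two rational surfaces along a copy of $T^2\times S^2$, and its Massey
product is computed by Stokes' theorem. Cavalcanti's theorem that blowing up
preserves the Lefschetz property is obtained from a single limit, with no
hypothesis on the codimension.
\end{abstract}

\maketitle

\section*{Introduction}

A symplectic manifold $(X^{2n},\omega)$ is a generalized complex manifold, and as
such it carries an analogue of the operator $d^c$. This analogue is
$\delta=\Lambda d-d\Lambda$, where $\Lambda$ is contraction with the bivector
inverse to $\omega$. In this paper manifolds are closed and connected, and
cohomology has real coefficients.

\begin{definition}
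We say that $X$ \emph{satisfies the $d\delta$-lemma} when
$\im d\cap\ker\delta$ and $\im\delta\cap\ker d$ both equal $\im d\delta$. We call
$X$ \emph{Lefschetz} when $[\omega]^{n-i}\colon H^i(X)\to H^{2n-i}(X)$ is an
isomorphism for every $i\le n$. By Poincar\'e duality, this means that all the
\emph{Lefschetz forms}
\[
Q_X(x,y)=\int_X[\omega]^{n-i}xy,\qquad x,y\in H^i(X),\quad i\le n,
\]
are nondegenerate.
\end{definition}

The two properties are equivalent \cite{Me}. Since the ordinary $dd^c$-lemma
implies formality \cite{DGMS}, Babenko and Taimanov \cite{BT} conjectured that
they do so too. The central result on the $dd^c$-lemma in Cavalcanti's thesis
\cite[Chapter 6]{Ca1}, published in \cite{Ca2}, is that they do not. We prove it
in its sharp form.

\begin{main}
For every $n\ge2$ there is a closed symplectic $2n$-manifold which is Lefschetz,
satisfies the $d\delta$-lemma and has a nonzero triple Massey product, so that it
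is not formal. For $n\ge4$ it can be chosen simply connected.
\end{main}

Neither bound can be lowered, since oriented surfaces are formal and so are
simply-connected manifolds of dimension at most six \cite{Mi}.

\question{How were such manifolds obtained before?}
Cavalcanti starts with a six-dimensional nilmanifold and removes the kernels of
its Lefschetz maps by a blow-up. He then passes to a Donaldson submanifold, embeds
it in $\CP^6$ by the Gromov--Tischler theorem and blows up again, following a
Massey product through each step. This yields examples in dimensions $6$ and $4$
and a simply-connected one in dimension $12$. The simply-connected case of
dimension $8$ was settled by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM},
building on \cite{FM}. They blow up a symplectic orbifold, resolve its
singularities and detect nonformality with a new obstruction, the $a$-Massey
product. The proof below needs no nilmanifolds, Donaldson submanifolds, embedding
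theorems or orbifolds.

\question{Why does a blow-up inherit the Lefschetz property?}
Blow up $X$ along a submanifold $M$ of codimension $2k$ and let the size of the
blow-up tend to zero. After a rescaling, the Lefschetz form converges to
$Q_X\oplus(-Q_{M\times\CP^{k-2}})$. Thus the blow-up is Lefschetz when $X$ and
$M$ are. This is \cite[Theorem 6.3]{Ca1}, freed from the assumption
$\dim M<\frac12\dim X$; for blow-ups of projective space see also \cite{FMU}.
The idea of rescaling is already in \cite[Proposition 6.3]{Ca1}, and limits of
this kind are used for the Hodge--Riemann relations in \cite{AHK}. Recognizing
the limit as the form of a product replaces the three cases, the primitive
decompositions and the binomial determinants of \cite{Ca1}.

\question{Where does the Massey product come from?}
In our simply-connected example both $X$ and $M$ are formal, and the product is a
linking number created by the embedding. This mechanism is borrowed from
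Mart\'in-Merch\'an \cite{MM}, who used linked components of a singular locus to
construct a nonformal $G_2$-manifold. As far as we know, the symplectic example is
new. In dimension four we use a manifold whose nonformality Amor\'os \cite{Am}
proved through Malcev completions, and we replace his argument by one integral.

\medskip
The plan is the following. Section \ref{S:lemma} relates the Lefschetz property to
the $d\delta$-lemma, Section \ref{S:blowup} recalls the blow-up, Section
\ref{S:lefschetz} takes the limit described above, and Section \ref{S:examples}
contains the two examples. Beyond basic topology and the representation theory of
$\sltwo$, we quote only McDuff's construction of the blow-up and the fact that
Massey products obstruct formality. No result of \cite{Ca1} is assumed. The other
topics of that thesis, such as structures on nilmanifolds and T-duality, are not
treated here.

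\section{Lefschetz Manifolds and the $d\delta$-lemma}\label{S:lemma}

Nothing in this section is new; the proofs are included to keep the paper
self-contained. Let $L$ be multiplication by $\omega$, and let $H$ be
multiplication by $i-n$ in degree $i$. If $X^{2n}$ is Lefschetz, linear algebra
gives
\begin{equation}\label{E:strings}
H^\bullet(X)=\bigoplus_{i\le n}\ \bigoplus_{r=0}^{n-i}L^rP^i,\qquad
P^i=\{x\in H^i(X):L^{n-i+1}x=0\},
\end{equation}
with $L^r$ injective on $P^i$ for $r\le n-i$.

\begin{lemma}\label{T:product}
A product of Lefschetz manifolds is Lefschetz.
\end{lemma}

\begin{proof}
By \eqref{E:strings}, the operators $L$ and $H$ on the cohomology of each factor
extend to a representation of $\sltwo$. The K\"unneth formula identifies the
operators $L$ and $H$ of the product with those of the tensor product
representation. In any finite-dimensional representation, $L^j$ maps weight $-j$
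isomorphically onto weight $j$.
\end{proof}

\begin{theorem}[Merkulov \cite{Me}, Guillemin \cite{Gu}, Cavalcanti \cite{Ca1}]
\label{T:ddelta}
A closed symplectic manifold is Lefschetz exactly when it satisfies the
$d\delta$-lemma.
\end{theorem}

\begin{proof}
We follow \cite{Ya,Me} and, as in \cite{Ma}, let $\sltwo$ act on $d$ and $\delta$.
Fix the sign of $\Lambda$ so that $[L,\Lambda]=H$. Then $L,\Lambda,H$ define the
usual pointwise representation of $\sltwo$ on forms. In particular
$L^{n-i}\colon\Omega^i\to\Omega^{2n-i}$ is bijective for $i\le n$, and such an
$i$-form is primitive (killed by $\Lambda$) if and only if it is killed by
$L^{n-i+1}$.

Since $[L,d]=0$, $[H,d]=d$ and $\Lambda$ is nilpotent, $d$ and
$\delta=[\Lambda,d]$ span the two-dimensional representation under commutators.
So $\Har=\ker d\cap\ker\delta$ is a subrepresentation of $\Omega^\bullet$, and
conjugation by the Weyl element $J=e^Le^{-\Lambda}e^L$ exchanges $d$ and $\delta$
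up to sign. Note that $\delta^2=0$, that $d\delta+\delta d=[\Lambda,d^2]=0$ and
that closed primitive forms lie in $\Har$. Assume that $X$ is Lefschetz.

\smallskip
(i) \emph{$\ker d=\Har+\im d$ and $\ker\delta=\Har+\im\delta$.}
If $[\beta]\in P^i$, then $L^{n-i+1}\beta$ is exact, so it equals
$dL^{n-i+1}\gamma$ for some $(i-1)$-form $\gamma$. Thus $\beta-d\gamma$ is closed
and primitive, and every $L^r(\beta-d\gamma)$ lies in $\Har$. Now
\eqref{E:strings} gives the first equality, and $J$ turns it into the second.

\smallskip
(ii) \emph{$\Har\cap\im d=\Har\cap\im\delta$.}
A homogeneous element of $\Har$ is a sum $\sum L^r\beta_r$ with $\beta_r\in\Har$
primitive and $r\le n-\deg\beta_r$. If it is exact, so is each $\beta_r$, by
\eqref{E:strings}. Hence $\Har\cap\im d$ is the subrepresentation generated by the
exact primitive forms. It is therefore equal to its image under $J$, which is
$\Har\cap\im\delta$.

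\smallskip
(iii) \emph{$\Har\cap\im d=\im d\delta$.}
The inclusion $\supset$ is clear, and we prove the other by induction on the
degree. If $d\beta\in\Har$, then $\delta\beta$ lies in $\Har\cap\im\delta$ and has
smaller degree, so (ii) and induction give $\delta\beta=\delta d\gamma$ for some
$\gamma$. By (i), $\beta-d\gamma\in\Har+\im\delta$, whence
$d\beta\in\im d\delta$. Together, (ii) and (iii) are the $d\delta$-lemma.

\smallskip
Conversely, assume the $d\delta$-lemma. For closed $\beta$ it gives
$\delta\beta=\delta d\gamma$, so $[\beta]$ has the representative
$\beta-d\gamma\in\Har$. As $L^{n-i}$ maps $\Har^i$ onto $\Har^{2n-i}$, it maps
$H^i(X)$ onto $H^{2n-i}(X)$, and these spaces have the same dimension.
\end{proof}

\section{Cohomology of the Symplectic Blow-up}\label{S:blowup}

Let $M$ be a symplectic submanifold of $(X^{2n},\omega)$ of codimension $2k\ge4$,
and give its normal bundle $\nu$ a compatible complex structure. The blow-up
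$f\colon\tilde X\to X$ is a smooth map of degree one, obtained by replacing $M$
with the $\CP^{k-1}$-bundle $p\colon E=\mathbb{P}(\nu)\to M$. The normal bundle of
$E$ is the tautological line bundle. Let $a\in H^2(\tilde X)$ be minus the
Poincar\'e dual of $E$. Then $a|_E$ is the first Chern class of the dual of the
tautological bundle, and on each fibre it is the hyperplane class $h$.

Let $V$ be a tubular neighbourhood of $M$, as small as we wish, and represent $a$
by a form $\alpha$ supported in $f^{-1}(V)$. For $u\in H^\bullet(M)$ and $r\ge1$,
we define $a^ru\in H^\bullet(\tilde X)$ by pulling a representative of $u$ back to
$f^{-1}(V)$, multiplying by $\alpha^r$ and extending by zero.

\begin{theorem}[McDuff \cite{McD}]\label{T:mcduff}
The blow-up has the following properties.
\begin{enumerate}
\item $\pi_1(\tilde X)\cong\pi_1(X)$.
\item Every class in $H^i(\tilde X)$ is uniquely of the form
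$f^*v+\sum_{r=1}^{k-1}a^ru_r$, with $v\in H^i(X)$ and $u_r\in H^{i-2r}(M)$.
\item For all small $\e>0$, the class $f^*[\omega]+\e a$ contains a symplectic
form $\omega_\e$ which equals $f^*\omega$ outside $f^{-1}(V)$.
\end{enumerate}
\end{theorem}

From the definitions, $f^*v\cdot a^ru=a^r(v|_M\,u)$ and
$a^ru\cdot a^su'=a^{r+s}(uu')$. The only other fact we need about the ring comes
from integration over the fibres of $p$:
\begin{equation}\label{E:integral}
\int_{\tilde X}a^ru=-\int_Ea^{r-1}p^*u=
\begin{cases}
0&\text{if }1\le r<k,\\
-\int_Mu&\text{if }r=k.
\end{cases}
\end{equation}

\section{The Lefschetz Form of the Blow-up}\label{S:lefschetz}

\begin{theorem}\label{T:lefschetz}
If $M$ is Lefschetz, then for all small $\e>0$ and all $i\le n$,
\[
\dim\ker\big([\omega_\e]^{n-i}\text{ on }H^i(\tilde X)\big)\le
\dim\ker\big([\omega]^{n-i}\text{ on }H^i(X)\big).
\]
In particular, if $X$ and $M$ are Lefschetz, so is $(\tilde X,\omega_\e)$.
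\end{theorem}

\begin{proof}
Put $m=n-i$ and $\sigma=[\omega]|_M$. Let $S_\e$ be the automorphism of
$H^i(\tilde X)$ which fixes $f^*v$ and multiplies $a^ru$ by $\e^{r-k/2}$, for
$1\le r\le k-1$. The bilinear form
\[
B_\e(x,y)=\int_{\tilde X}(f^*[\omega]+\e a)^m\,S_\e x\,S_\e y
\]
has the same rank as the Lefschetz form of $\omega_\e$. Expand the $m$-th power.
By \eqref{E:integral}, a term which contains $a$ contributes only if it contains
at least $k$ factors $a$. Each factor $a$ comes with a factor $\e$, so
\begin{align*}
B_\e(f^*v,f^*v')&=Q_X(v,v')+O(\e^k),\\
B_\e(f^*v,a^ru)&=O(\e^{k/2}),\\
B_\e(a^ru,a^su')&=-\binom{m}{k-r-s}\int_M\sigma^{m-k+r+s}uu'+O(\e),
\end{align*}
where the binomial term is read as zero unless $0\le k-r-s\le m$. That term equals
\[
-\int_{M\times\CP^{k-2}}(\sigma+h)^m\,(h^{r-1}u)\,(h^{s-1}u').
\]
Now $a^ru\mapsto h^{r-1}u$ identifies $\bigoplus_{r=1}^{k-1}a^rH^{i-2r}(M)$ with
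$H^{i-2}(M\times\CP^{k-2})$. The manifold $M\times\CP^{k-2}$ has dimension
$2(n-2)$, and $m=(n-2)-(i-2)$. Therefore
\[
\lim_{\e\to0}B_\e=Q_X\oplus(-Q_{M\times\CP^{k-2}}).
\]
The second summand is nondegenerate by Lemma \ref{T:product}, and for small $\e$
the rank of $B_\e$ is at least the rank of the limit.
\end{proof}

\begin{remark}
The same computation shows how a blow-up can create the Lefschetz property,
although we shall not need this. Let $K\subset H^i(X)$ be the radical of $Q_X$,
and modify $S_\e$ so that it multiplies $f^*K$ by $\e^{-k/2}$ and fixes a
complement of it in $f^*H^i(X)$. The third formula then also holds for elements of
$K$, counted with exponent $r=0$ and restricted to $M$. If $i<2k$ and restriction
$K\to H^i(M)$ is bijective, the map $a^ru\mapsto h^ru$ identifies the limit with
the sum of the nondegenerate part of $Q_X$ and $-Q_{M\times\CP^k}$. So the
Lefschetz form on $H^i(\tilde X)$ is nondegenerate for small $\e$. This is the
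situation of \cite[Example 6.2]{Ca1}, for $i=1,2$.
\end{remark}

\section{Massey Products and Examples}\label{S:examples}

\begin{definition}
Let $u,v,w$ be closed forms with $u\wedge v=d\xi$ and $v\wedge w=d\zeta$. The
\emph{triple Massey product} $\langle u,v,w\rangle$ is the class of
$\xi\wedge w-(-1)^{\deg u}u\wedge\zeta$ in cohomology modulo the ideal generated by
$[u]$ and $[w]$.
\end{definition}

On a formal manifold all these products vanish \cite{DGMS}. In both of our
examples $v\wedge w=0$, so the product is represented by $\xi\wedge w$.

\begin{example}[A simply-connected $8$-manifold]\label{X:eight}
Give $\CP^1\times\CP^1$ a product symplectic form, let $S^1\subset\CP^1$ be the
unit circle and put $Y=S^1\times\CP^1$. Let $Z$ be the blow-up of
$\CP^1\times\CP^1$ at $(0,0)$ and $(\infty,0)$, performed away from $Y$, and let
\[
X=\CP^2\times Z.
\]
Take a smooth cubic $T\subset\CP^2$, identify it smoothly with $S^1\times S^1$ and
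let $\theta\colon T\to S^1$ be the first projection. Define
\[
M=\{(q,(\theta(q),z)):q\in T,\ z\in\CP^1\}\subset\CP^2\times Y\subset X.
\]
As $\theta$ has rank one, it pulls the area form of $\CP^1$ back to zero. Hence the
symplectic form of $X$ restricts to the product form on $M\cong T\times\CP^1$.
Our example is the blow-up $\tilde X$ of $X$ along $M$.

\smallskip
\noindent{\bf Lefschetz property.}
Points, surfaces and projective spaces are Lefschetz. By Lemma \ref{T:product} and
Theorem \ref{T:lefschetz}, so are $Z$, $X$, $M$ and $\tilde X$, provided that the
blow-ups are small. By Theorem \ref{T:mcduff}, $\tilde X$ is simply connected and,
since $X$ has no odd cohomology, $H^3(\tilde X)=aH^1(M)$.

\smallskip
\noindent{\bf Massey product.}
The hypersurface $Y$ cuts $Z$ into two halves $Z_\pm$, each containing one
exceptional sphere. Choose closed $2$-forms $e_\pm$ Poincar\'e dual to these
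spheres and supported in the interiors of $Z_\pm$, so that $\int_Ze_\pm^2=-1$. Put
\[
u=e_++e_-,\qquad v=e_+-e_-.
\]
The form $u\wedge v=e_+^2-e_-^2$ has integral zero, so it equals $d\xi$ for a
$3$-form $\xi$ on $Z$. Orienting $Y$ as $\partial Z_+$, we get from Stokes' theorem
\[
\int_Y\xi=\int_{Z_+}e_+^2=-1.
\]
Pull $u$, $v$ and $\xi$ back to $\tilde X$. The first two vanish near $E$, so we
may assume that $v\wedge\alpha=0$. Then $\langle u,v,\alpha\rangle$ is represented
by $\xi\wedge\alpha$.

We integrate this form over a $5$-cycle. Let $\gamma=S^1\times\{1\}\subset T$ and
$C=p^{-1}(\gamma\times\CP^1)\subset E$. The projection $X\to Z$ maps
$\gamma\times\CP^1\subset M$ diffeomorphically onto $Y$. The normal bundle $\nu$
is pulled back from $T$, because near $M$ both $X$ and $M$ are products with the
last factor $\CP^1$. Complex bundles over a circle are trivial, so $\nu$ is
trivial over $\gamma\times\CP^1$. Thus $C\cong Y\times\CP^1$, with $a|_C=h$, and
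\[
\int_C\xi\wedge\alpha=\int_Y\xi=-1.
\]
On the other hand, the ideal generated by $[u]$ and $a$ is, in degree five,
\[
[u]\,H^3(\tilde X)+a^2H^1(M).
\]
This restricts to zero on $C$, since $u|_C=0$ and $a^2|_C=h^2=0$. Therefore
$\langle u,v,\alpha\rangle\ne0$.
\end{example}

\begin{example}[A $4$-manifold]\label{X:four}
Write a surface $\Sigma$ of genus two as the union of two one-holed tori
$\Sigma_\pm$ and a neck $N=\R/\Z\times[0,1]$ with coordinates $(\theta,r)$. Let
$g$ be a smooth function on $\Sigma$ which is $1$ near $\Sigma_+$, is $0$ near
$\Sigma_-$ and depends only on $r$ in $N$. Let $\varphi$ be the Dehn twist given
by $(\theta,r)\mapsto(\theta+g,r)$ on $N$ and by the identity elsewhere. Set
\[
W=(\Sigma\times\R\times\R/\Z)\big/\,(q,t,s)\sim(\varphi(q),t-1,s).
\]
Choose an area form $\eta$ on $\Sigma$ which is rotation invariant on $N$. Choose
also closed $1$-forms $x_\pm,y_\pm$ supported in the interiors of $\Sigma_\pm$,
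with $\int_\Sigma x_\pm\wedge y_\pm=1$. These forms and the function $g$ are
invariant under $\varphi$, so they descend to $W$. As in Thurston's construction
\cite{Th}, the form $\eta+dt\wedge ds$ is symplectic.

\smallskip
\noindent{\bf Lefschetz property.}
In dimension four only $H^1$ has to be examined. Since $W$ is a $\Sigma$-bundle
over a torus, $b_1(W)\le6$. The three pairs $(x_+,y_+)$, $(x_-,y_-)$ and $(dt,ds)$
are mutually orthogonal for the skew form $Q_W$, while $Q_W(x_\pm,y_\pm)=1$ and
$Q_W(dt,ds)=\int_\Sigma\eta$. So these six classes are a basis of $H^1(W)$, and
$Q_W$ is nondegenerate.

\smallskip
\noindent{\bf Massey product.}
Put $u=x_++x_-$ and $v=y_+-y_-$. On $\Sigma$ the form
$u\wedge v=x_+\wedge y_+-x_-\wedge y_-$ has integral zero, so it equals $d\xi_0$.
On $N$ the form $\xi_0$ is closed, and by Stokes' theorem its period is $c=\pm1$.
After subtracting an exact form we have $\xi_0=c\,d\theta$ on $N$, and then
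$\varphi^*\xi_0=\xi_0+c\,dg$ on $\Sigma$. Hence
\[
\xi=\xi_0+c\,d(tg)
\]
descends to $W$, where it satisfies $d\xi=u\wedge v$. As $v\wedge v=0$, the
product $\langle u,v,v\rangle$ is represented by $\xi\wedge v$. The class
$[u\wedge ds]$ annihilates $[u]$ and $[v]$, and hence the ideal they generate. But
the only term of $\xi$ containing $dt$ is $cg\,dt$, so
\[
\int_W\xi\wedge v\wedge u\wedge ds=-c\int_\Sigma g\,u\wedge v=-c\ne0.
\]
Therefore $\langle u,v,v\rangle\ne0$.
\end{example}

\begin{remark}
The manifold $W$ is one of the mapping tori of \cite{Am}. That a product of length
three detects the twist agrees with Kitano's description of the Johnson
homomorphisms \cite{Ki}. The vanishing of products ``up to length $n$'' stated in
\cite{Am}, where $n=3$ for this twist, has accordingly to be read as excluding
length three.
\end{remark}

\begin{proof}[Proof of the Main Theorem]
Take $W\times\CP^{n-2}$ for $n=2,3$ and the simply-connected manifold
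$\tilde X\times\CP^{n-4}$ for $n\ge4$. They are Lefschetz by Lemma
\ref{T:product}, and so satisfy the $d\delta$-lemma by Theorem \ref{T:ddelta}. The
Massey product pulled back from the first factor is nonzero, because its
restriction to $W\times\{\mathrm{pt}\}$ or $\tilde X\times\{\mathrm{pt}\}$ is
nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} K. Adiprasito, J. Huh and E. Katz, \emph{Hodge theory for
combinatorial geometries}, Ann. of Math. \textbf{188} (2018), 381--452.

\bibitem{Am} J. Amor\'os, \emph{Symplectized Torelli mapping tori},
arXiv:2401.07926.

\bibitem{BT} I. K. Babenko and I. A. Taimanov, \emph{On nonformal simply connected
symplectic manifolds}, Siberian Math. J. \textbf{41} (2000), 204--217.

\bibitem{Ca1} G. R. Cavalcanti, \emph{New aspects of the $dd^c$-lemma}, D.Phil.
thesis, University of Oxford, 2004, arXiv:math/0501406.

\bibitem{Ca2} G. R. Cavalcanti, \emph{The Lefschetz property, formality and
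blowing up in symplectic geometry}, Trans. Amer. Math. Soc. \textbf{359} (2007),
333--348.

\bibitem{CFM} G. R. Cavalcanti, M. Fern\'andez and V. Mu\~noz, \emph{Symplectic
resolutions, Lefschetz property and formality}, Adv. Math. \textbf{218} (2008),
576--599.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real
homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975),
245--274.

\bibitem{FM} M. Fern\'andez and V. Mu\~noz, \emph{An $8$-dimensional nonformal,
simply connected, symplectic manifold}, Ann. of Math. \textbf{167} (2008),
1045--1054.

\bibitem{FMU} M. Fern\'andez, V. Mu\~noz and L. Ugarte, \emph{Weakly Lefschetz
symplectic manifolds}, arXiv:math/0404479.

\bibitem{Gu} V. Guillemin, \emph{Symplectic Hodge theory and the $d\delta$-lemma},
preprint, MIT, 2001.

\bibitem{Ki} T. Kitano, \emph{Johnson's homomorphisms of subgroups of the mapping
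class group, the Magnus expansion and Massey higher products of mapping tori},
Topology Appl. \textbf{69} (1996), 165--172.

\bibitem{MM} L. Mart\'in-Merch\'an, \emph{Compact holonomy $G_2$ manifolds need
not be formal}, Geom. Topol. \textbf{30} (2026), 1109--1127.

\bibitem{Ma} O. Mathieu, \emph{Harmonic cohomology classes of symplectic
manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem{McD} D. McDuff, \emph{Examples of simply-connected symplectic
non-K\"ahlerian manifolds}, J. Differential Geom. \textbf{20} (1984), 267--277.

\bibitem{Me} S. A. Merkulov, \emph{Formality of canonical symplectic complexes and
Frobenius manifolds}, Internat. Math. Res. Notices (1998), no. 14, 727--733.

\bibitem{Mi} T. J. Miller, \emph{On the formality of $(k-1)$-connected compact
manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math.
\textbf{23} (1979), 253--258.

\bibitem{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds},
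Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Ya} D. Yan, \emph{Hodge structure on symplectic manifolds}, Adv. Math.
\textbf{120} (1996), 143--154.

\end{thebibliography}

\end{document}
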